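\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{hyperref}

\title{Positivity, a minimum principle, and Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\real}{\mathbf{R}}
\newcommand{\comp}{\mathbf{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\herm}{\mathrm{herm}}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\vspace{.2cm}\noindent{\em Proof:}}{\hfill$\Box$}

\begin{document}

\maketitle

\noindent
{\bf Abstract}: We give a short elementary proof of the theorem of Coburn, Hitrik, and Sj\"ostrand describing the complex linear canonical transformations that are positive relative to two strictly plurisubharmonic quadratic weights. The Hermitian form attached to a weight is written as the minimum of an expression increasing with the weight, and both directions of the theorem are read off from this formula. We also prove directly their boundedness criterion for Toeplitz operators with Gaussian symbols.

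\vskip 2mm
\noindent
{\bf Mathematics Subject Classification 2020}: 32U05, 35S30, 47B35, 70H15

\tableofcontents

\section{Introduction and statement of results}

Positivity in complex symplectic geometry goes back to H\"ormander, who considered it relative to the real phase space, first for Lagrangian manifolds~\cite{H71} and later for linear canonical transformations~\cite{H95}. For operators on weighted spaces of holomorphic functions, the real phase space gives way to a subspace determined by the weight. Positive Lagrangian planes were described in that setting by Sj\"ostrand~\cite{Sj82}, and positive canonical transformations by Coburn, Hitrik, and Sj\"ostrand~\cite{CHS19}. The latter description has since been used in the study of Toeplitz operators~\cite{CHSW,CHS22,X} and of quadratic Schr\"odinger equations~\cite{W}. The aim of this note is to show that it can be proved by completing a square.

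\medskip
\noindent
We begin with the definitions. Put $x\cdot y=\sum x_jy_j$ for $x,y\in\comp^n$, and equip $\comp^{2n}$ with the symplectic form
$$
\sigma((x,\xi),(y,\eta))=\xi\cdot y-\eta\cdot x.
$$
A real valued quadratic form $\Phi$ on $\comp^n\simeq\real^{2n}$ determines the real subspace
\begin{equation}
\label{eq1.1}
\Lambda_\Phi=\left\{\left(x,\frac{2}{i}\,\partial_x\Phi(x)\right);\ x\in\comp^n\right\}\subset\comp^{2n}.
\end{equation}
When $\Phi''_{x\ov{x}}$ is invertible, and in particular when $\Phi$ is strictly plurisubharmonic, exactly one antilinear involution $\iota_\Phi$ of $\comp^{2n}$ has $\Lambda_\Phi$ as its set of fixed points (see Section~\ref{sec2}), and we set
\begin{equation}
\label{eq1.2}
b_\Phi(\rho)=\frac{1}{i}\,\sigma(\rho,\iota_\Phi\rho),\quad \rho\in\comp^{2n}.
\end{equation}
Given two strictly plurisubharmonic quadratic forms $\Phi_1$, $\Phi_2$, a complex linear map $\kappa$ preserving $\sigma$ is called positive relative to $(\Lambda_{\Phi_1},\Lambda_{\Phi_2})$ if
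\begin{equation}
\label{eq1.3}
b_{\Phi_1}(\kappa(\rho))\geq b_{\Phi_2}(\rho),\quad \rho\in\comp^{2n},
\end{equation}
and strictly positive if, in addition, equality occurs only for $\rho=0$.

\medskip
\noindent
The following is~\cite[Theorem 1.1]{CHS19}, with the strict case added.

\begin{theo}
\label{theo1}
For strictly plurisubharmonic quadratic forms $\Phi_1$, $\Phi_2$ on $\comp^n$ and a complex linear canonical transformation $\kappa$ of $\comp^{2n}$, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\kappa$ is positive relative to $(\Lambda_{\Phi_1},\Lambda_{\Phi_2})$.
\item[{\rm (ii)}] There is a strictly plurisubharmonic quadratic form $\Phi\leq\Phi_1$ for which $\kappa(\Lambda_{\Phi_2})=\Lambda_\Phi$.
\end{itemize}
When they hold, $\kappa$ is strictly positive if and only if $\Phi_1-\Phi$ is positive definite.
\end{theo}

\noindent
In~\cite{CHS19}, the implication (i)$\Rightarrow$(ii) is obtained from the description of positive Lagrangian planes, a deformation argument for the signature of a phase function, the fundamental lemma of~\cite{Sj82} on critical values, and a generating function for $\kappa$. For the converse, $\kappa$ is quantized as a Fourier integral operator in the complex domain, whose Bergman type kernel is then analyzed. We are not aware of another proof of the full theorem. The argument given here needs none of these tools. It rests on the formula
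\begin{equation}
\label{eq1.4}
b_\Phi(x,\xi)=\min_{z\in\comp^n}\Bigl(\Phi(x+z)+\Phi(i(x-z))+2\Im(\xi\cdot z)\Bigr),
\end{equation}
valid for strictly plurisubharmonic $\Phi$, in which the monotonicity in $\Phi$ is visible.

\medskip
\noindent
{\it Remark}. The explicit expressions for $\iota_\Phi$ and $b_\Phi$ rederived below are known, see~\cite{HS} and~\cite[Section 2]{CHS19}. So is the use of the negativity of the fiber $x=0$ to see that $\kappa(\Lambda_{\Phi_2})$ is a graph, and a polarization argument occurs in the proof of~\cite[Theorem 2.1]{CHS19}. Deducing monotonicity from a minimum principle is a classical device for Schur complements~\cite{AT}. Up to normalization, $b_\Phi$ is a principal pivot transform of the Hessian of $\Phi$; the monotonicity of that transform is due to Pascoe and Tully-Doyle~\cite{PT}, and a minimum principle for it was given by Beard and Welters~\cite{BW}. Our contribution is to write this principle in terms of the values of the weight, as in (\ref{eq1.4}), and to derive Theorem~\ref{theo1} from it.

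\bigskip
\noindent
The second theorem of~\cite{CHS19} concerns Toeplitz operators, and it also has a short proof. Let $\Phi_0$ be a strictly plurisubharmonic quadratic form, with Hermitian part $\Phi_\herm(x)=(\Phi_0(x)+\Phi_0(ix))/2$. Writing $dx$ for the Lebesgue measure on $\comp^n$, we let $H_{\Phi_0}$ be the space of entire functions in $L^2_{\Phi_0}=L^2(\comp^n,e^{-2\Phi_0}dx)$, and $\Pi$ the orthogonal projection onto it. Let $q$ be a complex polynomial of degree at most two in $(x,\ov{x})$, whose quadratic part $q_2$ satisfies
\begin{equation}
\label{eq1.5}
2\Re q_2(x)<\Phi_\herm(x),\quad x\neq 0.
\end{equation}
The operator $\Top(e^{2q})u=\Pi(e^{2q}u)$ is defined for those $u\in H_{\Phi_0}$ for which $e^{2q}u\in L^2_{\Phi_0}$. Its Weyl symbol, regarded as a function of the base point $x$ of $\Lambda_{\Phi_0}$, is the heat transform
\begin{equation}
\label{eq1.6}
a(x)=C_0\int e^{-4\Phi_\herm(x-y)}e^{2q(y)}\,dy,\quad C_0^{-1}=\int e^{-4\Phi_\herm(y)}\,dy,
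\end{equation}
see~\cite{BC} and~\cite[Section 4]{CHS19}. We take (\ref{eq1.6}) as the definition of $a$.

\begin{theo}
\label{theo2}
If {\rm (\ref{eq1.5})} holds and $a$ is bounded, then $\Top(e^{2q})$ is densely defined and extends to a bounded operator on $H_{\Phi_0}$.
\end{theo}

\noindent
{\it Remark}. This is~\cite[Theorem 1.2]{CHS19} when $q=q_2$, and the main result of~\cite{CHSW} in general. Both papers also assume that $(\Phi_0-q_2)''_{x\ov{x}}$ is non-degenerate. We do not use this condition, which in any case follows from (\ref{eq1.5}) by averaging over $x$ and $ix$. The converse of Theorem~\ref{theo2} is proved in~\cite{CHS24,X}. For general symbols, the equivalence conjectured by Berger and Coburn~\cite{BC} has been disproved in both directions by Looi~\cite{L}.

\bigskip
\noindent
The note is organized as follows. Formula (\ref{eq1.4}) is proved in Section~\ref{sec2}, and Theorem~\ref{theo1} is deduced from it in Section~\ref{sec3}. These two sections use only linear algebra. Section~\ref{sec4}, which is independent of them, contains the proof of Theorem~\ref{theo2}.

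\section{A minimum principle for quadratic weights}
\label{sec2}

Any real valued quadratic form on $\comp^n$ can be written
$$
\Phi(x)=\frac12\Re(Ax\cdot x)+\frac12\,\ell(x),\quad \ell(x)=L\ov{x}\cdot x,
$$
with $A$ symmetric and $L=2\Phi''_{x\ov{x}}$ Hermitian. Strict plurisubharmonicity means that $\ell$ is positive definite. Let us put
\begin{equation}
\label{eq2.1}
\rho_\Phi(x,y)=\bigl(x,-i(Ax+L\ov{y})\bigr),\quad x,y\in\comp^n.
\end{equation}
Then $\Lambda_\Phi$ consists of the points $\rho_\Phi(x,x)$. The form $\sigma$ is real on $\Lambda_\Phi$, since $\sigma(\rho_\Phi(x,x),\rho_\Phi(y,y))=2\Im(L\ov{x}\cdot y)$.

\medskip
\noindent
Suppose that $L$ is invertible. Then $\rho_\Phi$ is a real linear bijection of $\comp^{2n}$, with $\lambda\rho_\Phi(x,y)=\rho_\Phi(\lambda x,\ov{\lambda}y)$ for $\lambda\in\comp$. Hence
$$
\iota_\Phi:\ \rho_\Phi(x,y)\mapsto\rho_\Phi(y,x)
$$
is an antilinear involution whose fixed points form $\Lambda_\Phi$. It follows that $\comp^{2n}=\Lambda_\Phi\oplus i\Lambda_\Phi$, so that no other antilinear map fixes $\Lambda_\Phi$ pointwise. As $A$ is symmetric, we get
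\begin{equation}
\label{eq2.2}
b_\Phi(\rho_\Phi(x,y))=-(Ax+L\ov{y})\cdot y+(Ay+L\ov{x})\cdot x=\ell(x)-\ell(y).
\end{equation}
Taking $x=0$, we see that for invertible $L$,
\begin{equation}
\label{eq2.3}
\Phi\ \text{is strictly plurisubharmonic}\iff b_\Phi(0,\xi)<0\ \text{for all}\ \xi\neq0.
\end{equation}

\medskip
\noindent
For $\rho=(x,\xi)\in\comp^{2n}$ and $z\in\comp^n$, we now introduce
\begin{equation}
\label{eq2.4}
M_\Phi(\rho,z)=\Phi(x+z)+\Phi(i(x-z))+2\Im(\xi\cdot z).
\end{equation}

\begin{prop}
\label{prop_min}
For every real valued quadratic form $\Phi$, we have
\begin{equation}
\label{eq2.5}
M_\Phi(\rho_\Phi(x,y),z)=\ell(x)-\ell(y)+\ell(z-y),\quad x,y,z\in\comp^n.
\end{equation}
In particular, if $\Phi$ is strictly plurisubharmonic, then $b_\Phi(\rho)=\min_z M_\Phi(\rho,z)$, and for $\rho=\rho_\Phi(x,y)$ the minimum is attained at $z=y$.
\end{prop}

\begin{proof}
Multiplying the argument by $i$ changes the sign of $Ax\cdot x$ and preserves $\ell(x)$. Therefore
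$$
\Phi(x+z)+\Phi(i(x-z))=2\Re(Ax\cdot z)+\ell(x)+\ell(z).
$$
For $\xi=-i(Ax+L\ov{y})$ we also have
$$
2\Im(\xi\cdot z)=-2\Re(Ax\cdot z)-2\Re(L\ov{y}\cdot z).
$$
Adding these identities and using that $\ell(z)-2\Re(L\ov{y}\cdot z)=\ell(z-y)-\ell(y)$, we obtain (\ref{eq2.5}). The last assertion follows from (\ref{eq2.2}).
\end{proof}

\section{Positivity and comparison of weights}
\label{sec3}

We first treat the case of Theorem~\ref{theo1} in which $\kappa$ is the identity.

\begin{prop}
\label{prop_comp}
Let $\Phi$, $\Phi_1$ be strictly plurisubharmonic quadratic forms. Then $b_{\Phi_1}-b_\Phi$ is positive semidefinite (respectively, definite) if and only if $R=\Phi_1-\Phi$ is positive semidefinite (respectively, definite).
\end{prop}

\begin{proof}
Let $x\in\comp^n$ and $\rho=\rho_\Phi(x,x)$. Then $M_\Phi(\rho,x)=b_\Phi(\rho)$ and $M_{\Phi_1}(\rho,x)\geq b_{\Phi_1}(\rho)$ by Proposition~\ref{prop_min}, so that
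$$
4R(x)=M_{\Phi_1}(\rho,x)-M_\Phi(\rho,x)\geq b_{\Phi_1}(\rho)-b_\Phi(\rho).
$$
Conversely, any $\rho\in\comp^{2n}$ is of the form $\rho_{\Phi_1}(x,y)$. This time $M_{\Phi_1}(\rho,y)=b_{\Phi_1}(\rho)$ and $M_\Phi(\rho,y)\geq b_\Phi(\rho)$, so that
$$
b_{\Phi_1}(\rho)-b_\Phi(\rho)\geq M_{\Phi_1}(\rho,y)-M_\Phi(\rho,y)=R(x+y)+R(i(x-y)).
$$
These two inequalities give the semidefinite case. They give the definite case too, since $x\neq0$ implies $\rho\neq0$ in the first, while $\rho\neq0$ implies $(x+y,x-y)\neq(0,0)$ in the second.
\end{proof}

\bigskip
\noindent
{\it Proof of Theorem~{\rm \ref{theo1}}}: The space $\Lambda=\kappa(\Lambda_{\Phi_2})$ is the set of fixed points of the antilinear involution $\iota=\kappa\circ\iota_{\Phi_2}\circ\kappa^{-1}$. It has real dimension $2n$, it satisfies $\Lambda\cap i\Lambda=\{0\}$, and $\sigma$ is real on it. Put
$$
b(\rho)=\frac1i\,\sigma(\rho,\iota\rho)=b_{\Phi_2}(\kappa^{-1}(\rho)).
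$$
Then (i) says that $b_{\Phi_1}-b\geq0$, and strict positivity says that $b_{\Phi_1}-b$ is positive definite. If $\Lambda=\Lambda_\Phi$ with $\Phi''_{x\ov{x}}$ invertible, then $\iota=\iota_\Phi$ by uniqueness, and hence $b=b_\Phi$. In view of Proposition~\ref{prop_comp}, it only remains to show that (i) implies $\Lambda=\Lambda_\Phi$ for some strictly plurisubharmonic $\Phi$.

\medskip
\noindent
Assume (i). By (\ref{eq2.3}), applied to $\Phi_1$, we have
\begin{equation}
\label{eq3.1}
b(0,\xi)\leq b_{\Phi_1}(0,\xi)<0,\quad \xi\neq0.
\end{equation}
Since $b$ vanishes on $\Lambda$, this space meets the fiber $x=0$ only at the origin, and is therefore the graph of a real linear map $x\mapsto\xi(x)$. The real bilinear form $-\Im(\xi(x)\cdot y)$ is symmetric, because $\Im\sigma=0$ on $\Lambda$. The differential of $\Phi(x)=-\frac12\Im(\xi(x)\cdot x)$ at $x$ is thus $y\mapsto\Re(i\xi(x)\cdot y)$, which means that $2\partial_x\Phi=i\xi(x)$ and $\Lambda=\Lambda_\Phi$.

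\medskip
\noindent
Let $A$, $L$ be the matrices of this $\Phi$. If $L\ov{x}=0$, then both $(x,-iAx)$ and $i(x,-iAx)$ belong to $\Lambda$, so $x=0$. Hence $L$ is invertible and $b=b_\Phi$. Now (\ref{eq3.1}) and (\ref{eq2.3}) show that $\Phi$ is strictly plurisubharmonic, which finishes the proof. \hfill$\Box$

\bigskip
\noindent
{\it Remark}. The same formula yields the theorem of~\cite{Sj82} (see also~\cite[Theorem 2.1]{CHS19}) that, for $\Phi_0$ strictly plurisubharmonic, the complex Lagrangian planes on which $b_{\Phi_0}\geq0$ are the planes $\Lambda_\Psi$ with $\Psi$ a pluriharmonic quadratic form and $\Psi\leq\Phi_0$. By (\ref{eq2.3}), such a plane is a graph, hence equal to $\Lambda_\Psi$ for some pluriharmonic $\Psi$. For any pluriharmonic $\Psi$ and $\rho=(x,\xi)\in\Lambda_\Psi$, the identity (\ref{eq2.5}) with $L=0$ gives $M_\Psi(\rho,\cdot)=0$. With $R=\Phi_0-\Psi$, we get
$$
b_{\Phi_0}(\rho)=\min_z\bigl(R(x+z)+R(i(x-z))\bigr)\leq4R(x),
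$$
so that $b_{\Phi_0}\geq0$ on $\Lambda_\Psi$ if and only if $R\geq0$.

\section{Boundedness of Toeplitz operators}
\label{sec4}

In this section we prove Theorem~\ref{theo2} by applying Schur's test to the matrix of the operator between coherent states. This matrix is the tool used for the converse in~\cite{CHS24,X}. Formula (\ref{eq4.4}) below is a version of the standard expression for the matrix elements of a Weyl operator in terms of Wigner functions, for which, as well as for Gaussian kernels on the Bargmann space, we refer to~\cite{F}.

\medskip
\noindent
Write $\Phi_0=\Phi_\herm+\Re f$, with $f$ a holomorphic quadratic form. Multiplication by $e^{-f}$ is unitary from $L^2_{\Phi_0}$ onto $L^2_{\Phi_\herm}$, preserves holomorphy, and commutes with multiplication by $p=e^{2q}$. After this conjugation and a complex linear change of variables, neither of which affects the hypotheses, we may assume that $\Phi_0(x)=|x|^2/2$. Then
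\begin{equation}
\label{eq4.1}
a(z)=\Bigl(\frac2\pi\Bigr)^n\int e^{-2|z-y|^2}p(y)\,dy,\qquad |p(y)|\leq Ce^{(\frac12-\varepsilon)|y|^2},
\end{equation}
for some $C,\varepsilon>0$. We take scalar products in $L^2(d\mu)$, $d\mu=\pi^{-n}e^{-|x|^2}dx$, and recall that $\Pi v(x)=(v,e_x)$, where the functions $e_w(x)=e^{x\cdot\ov{w}}$ span a dense subspace of $H_{\Phi_0}$. By (\ref{eq4.1}), $pe_w$ and $\ov{p}e_w$ lie in $L^2(d\mu)$. In particular, $\Top(p)$ is densely defined, and we may set
\begin{equation}
\label{eq4.2}
K(x,w)=(pe_w,e_x)=e^{x\cdot\ov{w}}\,\pi^{-n}\int e^{-(y-x)\cdot(\ov{y}-\ov{w})}p(y)\,dy.
\end{equation}
We have $K(\cdot,w)=\Pi(pe_w)$ and $\ov{K(x,\cdot)}=\Pi(\ov{p}e_x)$. The function
$$
k(x,w)=|K(x,w)|\,e^{-(|x|^2+|w|^2)/2}
$$
is therefore square integrable in each variable separately, and for $u$ in the domain of $\Top(p)$,
$$
\Top(p)u(x)=(pu,e_x)=(u,\Pi(\ov{p}e_x))=\int K(x,w)u(w)\,d\mu(w).
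$$
By Schur's test, applied to the kernel $k$ and the function $|u(w)|e^{-|w|^2/2}$, it is enough to show that
\begin{equation}
\label{eq4.3}
\sup_x\int k(x,w)\,dw<\infty,\qquad \sup_w\int k(x,w)\,dx<\infty.
\end{equation}

\begin{prop}
\label{prop_kernel}
We have $k(x,w)\leq\|a\|_{L^\infty}$ for all $x,w\in\comp^n$.
\end{prop}

\begin{proof}
Let $g_{x,w}(z)=(2/\pi)^ne^{-2(z-x)\cdot(\ov{z}-\ov{w})}$. Then
$$
\Bigl(\frac2\pi\Bigr)^n\int g_{x,w}(z)\,e^{-2|z-y|^2}\,dz=\pi^{-n}e^{-(y-x)\cdot(\ov{y}-\ov{w})}.
$$
Indeed, for $w=x$ this is the semigroup law for the heat kernel, and both sides are holomorphic in $(x,\ov{w})$. Moreover,
$$
|g_{x,w}|=e^{|x-w|^2/2}\,g_{m,m},\quad m=\frac{x+w}{2},
$$
where $g_{m,m}$ is positive with integral $1$. Since $\int e^{-|y-m|^2}|p(y)|\,dy<\infty$, Fubini's theorem applies and turns (\ref{eq4.2}) into
\begin{equation}
\label{eq4.4}
K(x,w)=e^{x\cdot\ov{w}}\int g_{x,w}(z)\,a(z)\,dz.
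\end{equation}
The result follows, because $\Re(x\cdot\ov{w})+|x-w|^2/2=(|x|^2+|w|^2)/2$.
\end{proof}

\bigskip
\noindent
The exponent of the integrand in (\ref{eq4.2}) is a polynomial of degree two, whose quadratic part in $y$ is $2q_2(y)-|y|^2$ and has negative definite real part. Evaluating this Gaussian integral, we find that $k=e^{-F}$, where $F$ is a real polynomial of degree at most two on $\comp^n_x\times\comp^n_w$. Since $k(x,\cdot)$ is square integrable, the real Hessian of $F$ with respect to $w$, which is a constant matrix, is positive definite. Completing the square in $w$ and using Proposition~\ref{prop_kernel}, we obtain
$$
\int k(x,w)\,dw=c\,\max_w k(x,w)\leq c\,\|a\|_{L^\infty},
$$
with $c$ depending only on that Hessian. The same argument applies with $x$ and $w$ interchanged. This gives (\ref{eq4.3}), and Theorem~\ref{theo2} is proved.

\end{document}
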